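\documentclass[12pt]{report}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\textbf{\large Exact Highly Excited States of the Friedmann Universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} A closed quantum Friedmann universe containing radiation and a scalar field of mass $m$ is studied without the adiabatic or semiclassical approximation. It is proved that infinitely many normalizable states exist at every value of the radiation constant $E$, and that all highly excited states of finite mean mass obey one law. The scale factor is distributed as on a classical dust-and-radiation cycle sampled uniformly in conformal time, with an error $O((m^{2}E)^{-1/4})$ independent of the condition at the singularity. Exact solutions with a sharply defined mass are constructed. The results give a corrected mass--radius relation and a distribution for the density parameter in place of the value $1.066$. The existence of the Hawking--Page wormhole spectrum for a massive field is also proved.\\[0.5cm]

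\textbf{1.} A quantum model of a universe as large as ours is tested by its states with large quantum numbers. Kuzmichev [1] considered such states for a closed universe with a massive scalar field and radiation, the latter defining the time variable (see also [2]). From an approximate wave function with quantum numbers $N=2n+1$ and $s$, he obtained
\[
E=2N-\sqrt{2N}\,(2s+1)m,\qquad
E=4\langle a\rangle(\langle a\rangle-M),\qquad \Omega=1.066, \tag{1}
\]
where $a$ is the scale factor, $M\simeq ms$ is the mass of matter, and $\Omega$ is the density parameter. Later work [3] uses oscillator functions that depend on $a$ and arrives at $E=2n+1-M^{2}$ and $\langle a\rangle\simeq M$. The derivatives of these functions with respect to $a$ are omitted there, as in the Born--Oppenheimer treatment of Kiefer [4].

The omitted terms are unbounded and couple infinitely many modes. Mostafazadeh [5] showed that the mode expansion never terminates and left its convergence open. Hawking and Page [6] gave asymptotic evidence for a discrete family of damped solutions at $E=0$. Kim and Page [7] derived such a family from a product-integral solution of the coupled system, as far as we know without convergence estimates. It is also known that, in the WKB approximation, probability is proportional to the time spent by a classical trajectory in a given region [8]; see [9] for models with one degree of freedom. For a massive field, this rule does not determine the distribution. The problem is not separable, and trajectories may inflate for arbitrarily long before the field starts to behave as dust.

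In this study, the full equation of [1] is treated with all couplings retained. We construct exact states (Section 3), prove a law that holds for every highly excited state (Sections 4 and 5), and show that it is realized at sharply defined masses (Section 6). The relations that replace (1) are given in Section 7. The neighborhood of the singularity and the wormhole problem are considered in the Appendices.

\textbf{2.} In the units of [1], the stationary equation is
\[
\Bigl(-\partial_a^{2}+\frac{2}{a^{2}}\partial_\phi^{2}+a^{2}
-\frac{m^{2}}{2}a^{4}\phi^{2}-E\Bigr)\psi=0,\qquad a>0,\quad m>0. \tag{2}
\]
A prime will denote the derivative with respect to $a$ at fixed $\phi$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^{2}(d\phi)$, the product being antilinear in its first argument. Equation (2) becomes
\[
\psi''+q\psi=0,\qquad q=2a\hat M+E-a^{2},\qquad
\hat M=-a^{-3}\partial_\phi^{2}+\tfrac14m^{2}a^{3}\phi^{2}. \tag{3}
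\]
The mass operator $\hat M$ has eigenvalues $M_k=m(k+\frac12)$. Its normalized eigenfunctions $e_k$ are Hermite functions of $(ma^{3}/2)^{1/2}\phi$. Setting $\psi=\sum u_ke_k$ and $\psi'=\sum v_ke_k$, we obtain the exact system (compare [5, 7])
\[
\partial_au+\Gamma u=v,\qquad \partial_av+\Gamma v=-qu, \tag{4}
\]
where the only nonzero elements of $\Gamma$ are
\[
\Gamma_{k,k+2}=-\Gamma_{k+2,k}=\frac{3}{4a}\sqrt{(k+1)(k+2)} .
\]

Let $\cH^{r}$ be the domain of $\hat M^{r/2}$, which does not depend on $a$. Unless otherwise stated, solutions are such that $(\psi,\psi')$ is continuous in $a>0$ with values in $\cH^{1}\times\cH^{0}$. By a \emph{state} we mean a normalized solution with finite mean mass away from the singularity:
\[
\int_0^\infty\|\psi\|^{2}da=1,\qquad
\int_1^\infty\|\hat M^{1/2}\psi\|^{2}da<\infty. \tag{5}
\]
No condition is imposed at $a=0$. Probabilities $P$ and means $\langle\cdot\rangle$ of functions of $a$ and $\hat M$ are taken with the distribution $|u_k(a)|^{2}da$.

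We need a rule for differentiating operators. Let $w(a,M_k)>0$ be a weight that changes by a bounded factor when $k$ changes by one. We write $A=\cO(w)$ if the matrix of $A$ has a fixed finite number of nonzero diagonals and
\[
|(a\partial_a)^{i}\Delta^{l}A_{k+d,k}|\le C_{il}\,(1+k)^{-l}\,w(a,M_k)
\qquad(i,l\ge0), \tag{6}
\]
where $\Delta$ is the difference in $k$. A function $A(a,\hat M)$ is $\cO(w)$ if all its derivatives $(a\partial_a)^{i}(M\partial_M)^{l}A$ are bounded by multiples of $w$. Weights multiply under products, and $A=\cO(w_1w_2)$ implies $|(Af_1,f_2)|\le C\|w_1f_1\|\,\|w_2f_2\|$. Moreover,
\[
A=\cO(w)\quad\Longrightarrow\quad A'=\partial_aA+[\Gamma,A]=\cO(w/a), \tag{7}
\]
where $\partial_a$ acts on matrix elements. Indeed, let $\gamma(k)=\Gamma_{k\pm2,k}$ and $\alpha(k)=A_{k+d,k}$. The elements of the commutator are sums of the expressions
\[
[\gamma(k+d)-\gamma(k)]\,\alpha(k)-\gamma(k)\,[\alpha(k\pm2)-\alpha(k)],
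\]
and in each term a difference compensates the growth of $\gamma\sim k/a$.

Let us restrict (4) to the modes $k>s$, with $s=-1$ giving the full system, and set
\[
\varpi_k=(a^{2}+2aM_k)^{1/2},\qquad
\mathcal{E}=\sum_{k>s}M_k^{r}\bigl(\varpi_k^{2}|u_k|^{2}+|v_k|^{2}\bigr).
\]
By (7), $\partial_a\mathcal{E}=2(2a^{2}-E)\re\sum M_k^{r}\bar u_kv_k+O(\mathcal{E}/a)$. For $a\ge1$, this yields
\[
|\partial_a\mathcal{E}|\le\Bigl(\frac{2a^{2}}{\varpi_{s+1}}+\frac Ca\Bigr)\mathcal{E}
\le2\Bigl(a-M_{s+1}+\frac{C'}{a}\Bigr)\mathcal{E}. \tag{8}
\]
The same calculation gives $|\partial_a\mathcal{E}|\le C\mathcal{E}$ on any compact interval of $a>0$, uniformly for all finite truncations. By the usual Galerkin argument, the Cauchy problem for the full and restricted systems is well posed in both directions in each $\cH^{r+1}\times\cH^{r}$. In particular, the identities used below may be checked for smooth data and extended by continuity.

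\textbf{3.} Let us first construct the states.

\emph{(I) For every real $E$ and every $s=0,1,2,\ldots$, equation (2) has a real solution $\psi_s$ such that
\[
\psi_s=(a-M_s)^{\nu}\,e^{-(a-M_s)^{2}/2}\,\bigl[e_s+O(1/a)\bigr],\qquad
2\nu+1=E+M_s^{2}, \tag{9}
\]
as $a\to\infty$, in each of the norms $\|\hat M^{r/2}\cdot\|$. It tends to zero uniformly in $\phi$ as $a\to0$ and becomes a state upon normalization. Every solution with $\|\hat M^{1/2}\psi\|+\|\psi'\|=O(e^{-a^{2}/2+ca})$ for some $c<M_{s+1}$ is a linear combination of $\psi_0,\ldots,\psi_s$.}

We adapt the method of Levinson and of Hartman and Wintner [10]. The infinitely many modes $k>s$, including those at their turning points, are treated as a single block by means of (8). For $k\le s$ and large $a$, we put $\xi_k=a-M_k$, $c_k=E+M_k^{2}$, and $w_k^{\pm}=\xi_ku_k\pm v_k$. Since $q_k=c_k-\xi_k^{2}$, we have
\[
\partial_aw_k^{\pm}=\pm\xi_kw_k^{\pm}+\frac{1\mp c_k}{2\xi_k}(w_k^{+}+w_k^{-})
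-\xi_k(\Gamma u)_k\mp(\Gamma v)_k. \tag{10}
\]
For $k>s$, we use the variables $(\varpi_ku_k,v_k)$ with the norm $\mathcal{E}^{1/2}$. The system is then the sum of a block-diagonal part and a perturbation $\cB$. The blocks are the restricted system and the numbers $\lambda_k^{\pm}=\pm\xi_k+(1\mp c_k)/(2\xi_k)$. The perturbation has finite rank and norm $O(1/a)$, and its $(w_s^{-},w_s^{-})$ element vanishes.

We divide all variables by $\exp\int\lambda_s^{-}da=\xi_s^{\nu+1}e^{-\xi_s^{2}/2}$ and arrange them as $Y=(Y_0,Y_1,Y_2)$. Here $Y_0$ comes from $w_s^{-}$, $Y_1$ from $w_k^{-}$ with $k<s$, and $Y_2$ from the remaining variables. By (8) and (10), the unperturbed propagators satisfy
\[
\|U_1(b,a)\|\le e^{-m(b-a)/2},\quad \|U_2(a,b)\|\le e^{-m(b-a)/2}
\qquad(b\ge a\ge a_0) \tag{11}
\]
for large $a_0$. Consider the equations
\[
\begin{gathered}
Y_0=1-\int_a^\infty(\cB Y)_0\,db,\qquad
Y_1=\int_{a_0}^{a}U_1(a,b)(\cB Y)_1\,db,\\
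Y_2=-\int_a^\infty U_2(a,b)(\cB Y)_2\,db.
\end{gathered} \tag{12}
\]
If $Y$ has unit norm $\sup_a[\,|Y_0|+a^{1/2}(\|Y_1\|+\|Y_2\|)]$, then $(\cB Y)_0=O(a^{-3/2})$ and $\cB Y=O(1/a)$. The integral operator in (12) therefore has norm $O(a_0^{-1/2})$, and (12) is solvable for large $a_0$. Substituting the solution back, we find $Y_{1,2}=O(1/a)$ and then $Y_0=1+O(1/a)$. This proves (9) at a given $r$. The solution extends to all $a>0$ through the Cauchy problem.

For the last assertion, we increase $c$ slightly to absorb powers of $a$, arranging that $M_s<c<M_{s+1}$. We now divide by $e^{-a^{2}/2+ca}$ and include $w_s^{-}$ in $Y_1$. Then (11) holds with another positive rate. A bounded solution obeys the last two equations in (12), with $U_1(a,a_0)Y_1(a_0)$ added to the first of them. The integral operator has norm $O(1/a_0)$ on bounded functions, so the solution is determined by the $s+1$ numbers $Y_1(a_0)$. Hence the independent solutions $\psi_0,\ldots,\psi_s$ span all such solutions.

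Applied at $r=0$, this also shows that the solutions constructed at different $r$ differ by combinations of $\psi_k$ with $k<s$. By induction on $s$, (9) holds for all $r$ at once. The limit $a\to0$ is taken in Appendix 2, which completes the proof.

\textbf{4.} From here on, $E\ge0$. We introduce the commuting quantities
\[
D=(\hat M^{2}+E)^{1/2},\qquad z=a/D,\qquad \theta=\arctan(\sqrt E/\hat M). \tag{13}
\]
A classical universe with dust and radiation expands according to $z=\cos\theta-\cos\eta$, where the conformal time $\eta$ runs from $\theta$ to $\pi$. Let $F(z,\theta)$ be real and smooth on $[0,\infty)\times[0,\pi/2]$, with $|F|\le\mathrm{const}\,(1+z^{2})$. Its classical average is
\[
\bar F(\theta)=\frac1{\pi-\theta}\int_\theta^\pi F(\cos\theta-\cos\eta,\theta)\,d\eta. \tag{14}
\]
Let $g=g(\ln\hat M)$ be real, smooth, and bounded together with each of its derivatives. It serves to select a range of masses. Below, the constants $C$ depend only on $F$, on the bounds for $g$ and its derivatives, and on $m_0=\max(1,m)$. Our main result is the following.

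\emph{(II) If $m^{2}E\ge1$, then every state satisfies
\[
\bigl|\langle gF\rangle-\langle g\bar F\rangle\bigr|\le C\varepsilon,\qquad
\varepsilon=(m^{2}E)^{-1/4}. \tag{15}
\]
At fixed $m$, the left-hand side also tends to zero along every sequence of states that converges weakly to zero in $L^{2}(da\,d\phi)$, whatever the values $E_j\ge0$. In particular, it does so along every orthonormal sequence.}

Two auxiliary estimates, (19) and (20), are derived in this section. We set
\[
\omega=(2a\hat M+E+a^{2})^{1/2},\qquad
\cN(a)=\|\omega^{1/2}\psi\|^{2}+\|\omega^{-1/2}\psi'\|^{2}. \tag{16}
\]
Let us integrate the identity $\frac12(\|\psi\|^{2})''=\|\psi'\|^{2}-(q\psi,\psi)$ against translates of a fixed nonnegative bump function. Since $q\le2a\hat M+E$, condition (5) gives $\int_1^\infty\|\psi'\|^{2}da/a<\infty$, and hence $\int_1^\infty\cN\,da/a<\infty$. Thus $\cN\to0$ along some sequence $a\to\infty$. All boundary terms below are bounded by multiples of $\cN$ and vanish along this sequence.

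For a real diagonal operator $A$, we define
\[
\begin{aligned}
Q_A&=(A\psi',\psi')+((Aq+\tfrac12A'')\psi,\psi)-\re(A'\psi,\psi'),\\
X_A&=(Aq)'+\tfrac12(qA'+A'q).
\end{aligned}
\]
Differentiation with the aid of (3) gives an exact relation of hypervirial type [11],
\[
Q_A'=((X_A+\tfrac12A''')\psi,\psi). \tag{17}
\]

We first take $A=\omega^{-1}$ and $a\ge1$. The large terms in $X_A$ then cancel. Indeed, $q=\omega^{2}-2a^{2}$ and $\omega'=-\omega A'\omega$, so that
\[
X_{1/\omega}=\tfrac12[\omega,[\omega,A']]-4aA-4a^{2}A'=\cO(1). \tag{18}
\]
Here we used $\omega\ge a$, $A'=\cO(1/(a\omega))$, and
\[
\omega_{k+2}-\omega_k=\frac{4am}{\omega_{k+2}+\omega_k}=\cO(1).
\]
It follows that $|Q_{1/\omega}'|\le C\|\psi\|^{2}$, and integration from infinity gives $|Q_{1/\omega}|\le C$. On the other hand, the definition of $Q_A$ shows that
\[
|Q_{1/\omega}-\cN|\le Ca\|\psi\|^{2}+C\|\psi\|\cN^{1/2}.
\]
Therefore,
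\[
\cN(a)\le C\bigl(1+a\|\psi(a)\|^{2}\bigr)\qquad(a\ge1). \tag{19}
\]
This bound covers all values of the field, including the inflationary ones.

Suppose next that $A=\cO(1/\omega)$ and $X_A=\cO(1)$ for $a\ge b\ge1$. The diagonal part of $X_A$ is $2q\,\partial_aA+A\,\partial_aq$. The remaining part is removed by an integration by parts, as in the proof of the adiabatic theorem [12]. It equals $[q,G]$, where
\[
G_{jk}=\frac{(X_A)_{jk}}{2am(j-k)}\quad(j\ne k),\qquad G_{kk}=0 .
\]
The matrix $G=\cO(1/(ma))$ is real and antisymmetric, whence
\[
\bigl(\re(G\psi,\psi')\bigr)'=\re(G'\psi,\psi')-\tfrac12([q,G]\psi,\psi).
\]
We have $|(G\psi,\psi')|\le C\cN/(ma)$, $|(G'\psi,\psi')|\le C\cN/(ma^{2})$, and $A'''=\cO(a^{-4})$. By (19), $\int_b^\infty\cN a^{-2}da\le C/b$. Integrating (17), we arrive at
\[
\Bigl|Q_A(b)+\int_b^\infty((2q\,\partial_aA+A\,\partial_aq)\psi,\psi)\,da\Bigr|
\le C\,\frac{1+\cN(b)}{mb}. \tag{20}
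\]
If $A$ vanishes to all orders at $a=b$, the terms $Q_A(b)$ and $\cN(b)$ are absent.

\textbf{5.} We now prove (II). Let $R\ge2m_0/m$, and let $\zeta=\zeta(a/R)$ be a smooth step rising from 0 at $a=R/2$ to 1 at $a=R$. In the variables (13),
\[
q=D^{2}p,\qquad p=1-(z-\cos\theta)^{2}=(z+\delta)(z_+-z),
\]
where $\delta=1-\cos\theta$ and $z_+=1+\cos\theta$.

Consider first the forbidden region. For real diagonal $B$, equation (3) gives
\[
\bigl[\re(B\psi,\psi')-\tfrac12(B'\psi,\psi)\bigr]'
=(B\psi',\psi')-(Bq\psi,\psi)-\tfrac12(B''\psi,\psi).
\]
We take $B=\zeta\chi_1(z)D^{-2}$, where $\chi_1$ rises smoothly from 0 at $z=3$ to 1 at $z=4$. Then $B\ge0$ and $-Bq\ge\zeta\chi_1z^{2}/3$. Since $D\ge m/2$, we also have $B''=\cO((ma)^{-2})$. Integration yields
\[
\langle z^{2}\,\mathbf 1_{\{a\ge R,\ z\ge4\}}\rangle\le C(mR)^{-2}. \tag{21}
\]

In the remaining region, we solve the equation
\[
2p\,\partial_z\alpha+\alpha\,\partial_zp=F_0,\qquad F_0=F-\bar F. \tag{22}
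\]
By (14), $\int_0^{z_+}F_0\,p^{-1/2}dz=0$. The solutions obtained by integrating from $z=0$ and from $z=z_+$ therefore coincide:
\[
\alpha=\frac{z}{2\sqrt{p(z)}}\int_0^1\frac{F_0(tz,\theta)}{\sqrt{p(tz)}}\,dt
=-\frac1{\sqrt{z+\delta}}\int_0^1\frac{F_0(z_t,\theta)}{\sqrt{z_t+\delta}}\,dt, \tag{23}
\]
where $z_t=z_+-t^{2}(z_+-z)$. The second expression is smooth in $(z,\theta)$ for $\frac14\le z\le5$ and solves (22) on both sides of the turning point.

For $z\le\frac12$, we use the first expression and the relations
\[
\begin{gathered}
a\partial_a=z\partial_z,\qquad
M\partial_M=-\cos^{2}\theta\,z\partial_z-\sin\theta\cos\theta\,\partial_\theta,\\
M\partial_M\delta=-\delta\cos\theta\,(1+\cos\theta).
\end{gathered}
\]
They show that all repeated derivatives of $(tz+\delta)^{-1/2}$ under $a\partial_a$ and $M\partial_M$ are bounded by multiples of this function, uniformly in $t$. Its integral over $t$ is at most $2(z+\delta)^{-1/2}$. Consequently, $\alpha$ and all such derivatives of it are bounded by multiples of $z/(z+\delta)$ for $z\le5$.

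In the same range, $\omega^{2}=D^{2}(2z\cos\theta+\sin^{2}\theta+z^{2})\le7D^{2}(z+\delta)$. If $\chi_2$ falls smoothly from 1 at $z=4$ to 0 at $z=5$, we thus have
\[
A=\zeta\,\chi_2(z)\,g\,\alpha/D=\cO(a/\omega^{2}).
\]
Since $q=\cO(\omega^{2})$, it follows that $X_A=\cO(1)$, and (20) applies with $b=R/2$. By (22), the diagonal part of $X_A$ equals $gF_0$ where $a\ge R$ and $z\le4$. Elsewhere it is bounded. Taking (21) into account, we obtain
\[
|\langle gF_0\rangle|\le C\Bigl[\frac1{mR}
+\langle(1+z^{2})\mathbf 1_{\{a<R\}}\rangle\Bigr]. \tag{24}
\]

It remains to exclude concentration at small radii. In Appendix 1, it is shown that
\[
\|\psi(a)\|^{2}\le\frac{C}{\sqrt a\,(1+a\sqrt E)}\quad(0<a\le1),\qquad
\cN(a)\le C_\ell\quad(0<\ell\le a\le1). \tag{25}
\]
Together with (19) and $\omega\ge\sqrt E$, this gives
\[
P(a<R)\le C\bigl(E^{-1/4}+RE^{-1/2}\bigr). \tag{26}
\]
For $m^{2}E\ge1$, we choose $R=2m_0(E/m^{2})^{1/4}$. Then $z\le2m_0$ for $a<R$, while $1/(mR)$ and both terms in (26) are $O(\varepsilon)$. This proves (15).

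For a weakly null sequence, it suffices by (15) to consider bounded $E_j$. We fix $\ell<1<R$. By (25), the region $a<\ell$ has probability at most $C\sqrt\ell$. By (19) and (25), $\int_\ell^R\cN da$ is bounded along the sequence. Hence the modes $k>K$ contribute $O(K^{-1/2})$ to the probability of $[\ell,R]$. By (4), each individual $u_k$ is bounded in the Sobolev space $H^{1}(\ell,R)$. Being weakly null, it tends to zero in $L^{2}(\ell,R)$ by compactness of the embedding.

Letting $K\to\infty$ and $\ell\to0$, we conclude that $P(a<R)\to0$. Since $z\le2R/m$ in this region, the last term in (24) tends to zero. As $R$ is arbitrary, (II) is proved.

\textbf{6.} The states in (II) may be superpositions of very different masses. Let us show that the law is also realized at a prescribed mass.

\emph{(III) Fix $\Lambda,\sigma>0$. If $m^{2}E$ is sufficiently large and $M_s\le\Lambda\sqrt E$, then equation (2) has a normalized square-integrable solution, in the sense of distributions, for which
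\[
P\bigl(|\ln(\hat M/M_s)|>\sigma\bigr)\le C\varepsilon \tag{27}
\]
and (15) holds for bounded $F$. The threshold depends only on $\Lambda$, $\sigma$, and $m_0$, and the constants may now depend on $\Lambda$ and $\sigma$ as well.}

We multiply $\Gamma_{k,k+2}$ and $\Gamma_{k+2,k}$ by a smooth function of $k/K$ that falls from 1 at $\frac14$ to 0 at $\frac12$. For large $K$, the modes $k<K$ then form a closed system. Sections 4 and 5 and Appendix 1 use only two facts about $\Gamma$. The first is that it is real, antisymmetric, $\cO((1+k)/a)$, and confined to the diagonals $\pm2$. The second is the inequality $\dot L\ge0$ of Appendix 1. Both survive the modification, the second because a nonnegative tridiagonal matrix remains nonnegative when its off-diagonal elements are reduced in modulus. All the above estimates therefore hold uniformly in $K$.

In the finite system, $q\le-1$ for $a$ beyond some $a_*$. Minimizing $\int_{a_*}^\infty[\|\psi'\|^{2}-(q\psi,\psi)]da$ at given $\psi(a_*)$, we obtain a $K$-dimensional space of solutions that are square-integrable at infinity. By (A.3), they are square-integrable at zero as well. We select a normalized solution that satisfies the $K-1$ linear conditions
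\[
v_k(b)=i\omega_ku_k(b)\quad(k\ne s),\qquad b=\tfrac12\sqrt E. \tag{28}
\]
At $a=b$, we have $2a^{2}\le\frac25\omega^{2}$, so that $Q_{1/\omega}\ge(\frac35-C/b^{2})\cN$. Hence $\cN(b)\le C$ once $b$ is large.

Let $g$ be a fixed smooth function of $\ln(\hat M/M_s)$ with values in $[0,1]$, equal to 0 at the origin and to 1 outside $[-\sigma,\sigma]$. For $a\ge b$, we have $\omega\le Ca$ on the supports of $1-g$ and $[\Gamma,g]$. The off-diagonal solution of $[q,G]=[\Gamma,g]$ thus satisfies $G=\cO(1/(ma\omega))$. We put
\[
J=\im(g\psi,\psi'),\qquad I=\im\bigl[(G\psi',\psi')+(qG\psi,\psi)\bigr].
\]
From (3), we find
\[
(J-I)'=-\im\bigl[(G'\psi',\psi')+((qG)'\psi,\psi)\bigr].
\]
Here $|I|\le C\cN/(ma)$, and the right-hand side is $O(\cN/(ma^{2}))$. By (19), $|J(b)|\le C/(mb)=2C\varepsilon^{2}$. In view of (28),
\[
2J(b)=\sum_kg_k\bigl(\omega_k|u_k|^{2}+\omega_k^{-1}|v_k|^{2}\bigr),
\]
and, since $|q|\le\omega^{2}$,
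\[
|Q_{g/\omega}(b)|\le2J(b)+C\cN(b)/b^{2}\le C\varepsilon^{2}.
\]

We have $(1-g)/\omega=\cO(a/\omega^{2})$ for $a\ge b$, and so (18) gives $X_{g/\omega}=\cO(1)$. Its diagonal part is $-4g\Phi$, where
\[
\Phi=\frac{a(a\hat M+E)}{\omega^{3}}
=\frac{z\,(z\cos\theta+\sin^{2}\theta)}{(2z\cos\theta+\sin^{2}\theta+z^{2})^{3/2}}\ge0 .
\]
Relation (20) now yields $\langle g\Phi\mathbf 1_{\{a\ge b\}}\rangle\le C\varepsilon^{2}$. For $\frac12\le z\le1$, we have $a\ge b$, and $\Phi$ is bounded below by a positive constant. If a nonzero function $F(z)\ge0$ is supported in this interval, then $\langle gF\rangle\le C\varepsilon^{2}$, while $\min\bar F>0$. From (15), we obtain $\langle g\rangle\le C\varepsilon$, which gives (27) for the finite system.

Finally, let $K\to\infty$. By (4), (19), and (25), each $u_k$ and $v_k$ is bounded in $H^{1}$ on compact intervals. Along a subsequence, all of them converge locally uniformly to a solution of (4) with norm at most one. Expanding test functions in the $e_k$, we see that the limit solves (2) in the sense of distributions.

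The set $|\ln(\hat M/M_s)|\le\sigma$, $a\ge1$, $z\le4$ involves finitely many modes on compact intervals. By (21), (26), and (27), it has probability $1-O(\varepsilon)$ uniformly in $K$. Passing to the limit and normalizing therefore change the means of bounded functions only by $O(\varepsilon)$. This proves (III).

\textbf{7.} Let us compare these results with (1). According to (I), normalizability and the vanishing of $\psi$ at $a=0$ do not quantize $E$: each real value occurs with infinite multiplicity. The first relation in (1) is thus not a consequence of these conditions. Neither is the rule of [3], which would require $\nu$ in (9) to be an integer.

For $F=z$, formula (14) gives $\bar z=\cos\theta+\sin\theta/(\pi-\theta)$. Applying (15) to $F=z/\bar z$, we obtain the mass--radius relation
\[
\Bigl\langle\frac{a}{\bar a(\hat M,E)}\Bigr\rangle=1+O(\varepsilon),\qquad
\bar a(M,E)=M+\frac{\sqrt E}{\pi-\arctan(\sqrt E/M)}. \tag{29}
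\]
For $E\ll M^{2}$, radiation increases the radius by $\sqrt E/\pi$ to leading order, whereas (1) gives $E/(4M)$.

Consider a weakly null sequence at fixed $E$, for example the one obtained by orthonormalizing $\psi_0,\psi_1,\ldots$. We have shown that $a\to\infty$ in probability. By (21), $\hat M\to\infty$ and $\theta\to0$ in probability as well. It follows from (II) that the distribution of $x=a/\hat M$ tends to
\[
\frac{dx}{\pi\sqrt{x(2-x)}}\quad(0<x<2),\qquad\mbox{and}\qquad
\langle x\rangle\to1,\quad\langle(x-1)^{2}\rangle\to\tfrac12. \tag{30}
\]
The equality of radius and mass found in [1] is thereby established in the mean for all such sequences. The relative variance, which was neglected there, does not tend to zero.

The energy density is $\rho=2\hat M/a^{3}+E/a^{4}$. We define $\Omega$ by the Friedmann relation $1-1/\Omega=1/(a^{2}\rho)$, as in [1], but apply it before averaging. Then $\Omega-1=z^{2}/p$. On the classical cycle, the condition $1\le\Omega\le1+\tan^{2}\beta$, with $0<\beta<\pi/2$, is equivalent to
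\[
\eta\le\beta+d(\theta),\qquad d(\theta)=\arccos(\cos\beta\cos\theta).
\]
The distributions (14) assign a probability $O(\sqrt h)$ to any interval in $z$ of length $h$, uniformly in $\theta$. We may therefore approximate the indicator of this condition from above and from below by smooth $F$. For $\varepsilon\to0$, and along weakly null sequences, (II) gives
\[
P(1\le\Omega\le1+\tan^{2}\beta)
=\Bigl\langle\frac{\beta+d(\theta)-\theta}{\pi-\theta}\Bigr\rangle+o(1)
\le\frac{2\beta}{\pi}+o(1). \tag{31}
\]
To verify the inequality, we note that $|d_\theta|\le1$ and $d_{\theta\theta}=(1-d_\theta^{2})\cot d\ge0$. Hence $d$ lies below its chord $\beta+\theta(1-2\beta/\pi)$ on $[0,\pi/2]$.

Equality is reached in (31) when either matter or radiation dominates completely. In these cases, $1/\Omega$ has the arcsine distribution on $[0,1]$, and the median of $\Omega$ is 2. At any ratio of matter to radiation, the limiting probability of $1\le\Omega\le1.066$ is at most $\frac2\pi\arctan\sqrt{0.066}\simeq0.16$. High excitation alone thus does not make the universe nearly flat.

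For the values $E\sim10^{117}$ and $m\sim10^{-19}$ used in [1], the small parameter is $\varepsilon\sim10^{-20}$. The ratio $M/\langle a\rangle=1-0.7\times10^{-5}$ found there corresponds to $E/\langle a\rangle^{2}=2.8\times10^{-5}$. With the same input, (29) gives $M/\bar a=1-1.7\times10^{-3}$.

\textbf{8.} The probabilities obtained above refer to the scalar product of [1] and to stationary states. They describe the whole history of the universe weighted by conformal time, and are not predictions for an observer at a given epoch.

Several questions are not settled here. A self-adjoint boundary condition stronger than $\psi\to0$ may select discrete values of $E$. We have not determined such spectra, although (II) applies to all their eigenfunctions that are states in the sense of (5) with $E\ge0$. The solutions in (III) are concentrated in mass in probability; we have not shown that their mean mass is finite, nor constructed them for $M_s/\sqrt E\to\infty$. The constants $C$ have not been evaluated, and the exponent in (15) is not claimed to be optimal.

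\begin{center}
APPENDIX 1
\end{center}

Let us prove (25). For $a\le2$, we denote $a\,d/da$ at fixed $\phi$ by a dot and set $w=\dot\psi$. Equation (3) takes the form
\[
\dot w=w-L\psi+a^{4}\psi,\qquad
L=2a^{3}\hat M+a^{2}E=-2\partial_\phi^{2}+\tfrac12m^{2}a^{6}\phi^{2}+a^{2}E,
\]
where $\dot L\ge0$. We put $f=(L+\kappa^{2})^{-1/2}$ with $\kappa\ge1$. The representation
\[
f=\frac1\pi\int_0^\infty(L+\kappa^{2}+t)^{-1}t^{-1/2}dt
\]
shows that $\dot f\le0$. Only derivatives and differences of the eigenvalues of $f$ enter $\dot f$. Hence $\dot f$ and $\ddot f$ are $\cO(Lf^{3})$, uniformly in $\kappa$. As in (18), we have
\[
(Lf)^{\displaystyle\cdot}+\tfrac12(L\dot f+\dot fL)=T-2\kappa^{2}\dot f,\qquad
T=\tfrac12[f^{-1},[f^{-1},\dot f]]. \tag{A.1}
\]
Here $T=\cO(Lf^{3})$, because $f_{k+2}^{-1}-f_k^{-1}=4ma^{3}/(f_{k+2}^{-1}+f_k^{-1})=\cO(1)$.

We introduce the forms
\[
W=(fw,w)+((L+\tfrac1{16})f\psi,\psi),\qquad \tilde W=W-\re(\dot f\psi,w).
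\]
Since $L^{1/2}f^{2}\le1/\kappa$ and $f\le1/\kappa$, any $B=\cO(Lf^{3})$ satisfies $|(B\psi,w)|+|(B\psi,\psi)|\le CW/\kappa$. Differentiating and using (A.1), we find
\[
\begin{aligned}
\dot{\tilde W}={}&2(fw,w)-2\kappa^{2}(\dot f\psi,\psi)
+2(a^{4}+\tfrac1{16})\re(f\psi,w)\\
&+([T+(\tfrac1{16}-a^{4})\dot f]\psi,\psi)-\re((\dot f+\ddot f)\psi,w).
\end{aligned} \tag{A.2}
\]
The first two terms are nonnegative, and the third is at least $-(4a^{4}+\frac14)W$. We fix $\kappa$ so large that the second line and the difference $\tilde W-W$ are each at most $W/8$ in modulus. Then $\dot{\tilde W}\ge-(\frac12+5a^{4})\tilde W$, whence
\[
W(a)\le Ca^{-1/2}W(a_1)\qquad(a\le1\le a_1\le2). \tag{A.3}
\]
This holds for every solution, whether normalized or not.

For a state, there is a point $a_1\in[1,2]$ at which $\|\psi\|\le1$. At this point, $f^{-1}$ is comparable with $\omega$, so that $W(a_1)\le C\cN(a_1)\le C$ by (19). Finally,
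\[
(f^{-1}\psi,\psi)+(fw,w)\le16\kappa^{2}W,\qquad f^{-1}\ge(1+a^{2}E)^{1/2},
\]
and $f^{-1}$ is comparable with $\omega$ on $[\ell,1]$. Both estimates in (25) follow from (A.3).

\begin{center}
APPENDIX 2
\end{center}

Let us consider, for any real $E$, the two factor orderings
\[
a^{-\varkappa}(a^{\varkappa}\psi')'+q\psi=0,\qquad\varkappa=0,\,1 .
\]
The first is equation (2). The second, at $E=0$, is the equation of Hawking and Page [6]. For $\varkappa=1$, the function $a^{1/2}\psi$ obeys (3) with $q$ replaced by $q+1/(4a^{2})$. This adds $O(a^{-3})$ to $\cB$ and does not affect the estimates of Section 3. The solutions $\psi_s$, with an additional factor $a^{-1/2}$ in (9), and their classification are therefore obtained in this case too. For both orderings, they are Schwartz functions of $\phi$.

In the variables $t=-\ln a\ge0$ and $y=\phi/\sqrt2$, we have
\[
\psi_{tt}+(1-\varkappa)\psi_t-\psi_{yy}=S,\qquad
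S=(e^{-4t}-Ee^{-2t}-m^{2}y^{2}e^{-6t})\psi. \tag{A.4}
\]
Let $\varrho=(1+y^{2}/4)^{3}$, so that $|\varrho_y|\le\frac32\varrho$, and let
\[
\mathcal{W}=\int\varrho\,\bigl[\psi_t^{2}+\psi_y^{2}
+(m^{2}y^{2}e^{-6t}+\tfrac14)\psi^{2}\bigr]dy .
\]
Integrating by parts and dropping nonpositive terms, we obtain
\[
\mathcal{W}_t\le-2\int\varrho_y\psi_y\psi_t\,dy
+2(\tfrac14+e^{-4t}-Ee^{-2t})\int\varrho\,\psi\psi_t\,dy
\le(2+Ce^{-2t})\mathcal{W}.
\]
Thus $\mathcal{W}=O(e^{2t})$, and
\[
\|(1+|y|)S\|=O(e^{-t}). \tag{A.5}
\]

For $\varkappa=0$, we take the Fourier transform in $y$ of the homogeneous equation (A.4). The quantity $|\hat\psi_t|^{2}+|\hat\psi_t+\hat\psi|^{2}+2\xi^{2}|\hat\psi|^{2}$ does not increase, and it tends to zero at each wave number $\xi\ne0$. The homogeneous evolution in $H^{1}(\mathbb R)\times L^{2}(\mathbb R)$ is therefore bounded and tends strongly to zero. By (A.5), Duhamel's formula, and dominated convergence, $\psi_s\to0$ in $H^{1}(\mathbb R)$, and hence uniformly in $\phi$. This completes the proof of (I).

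For $\varkappa=1$, estimate (A.5) shows that $S$ is integrable over the half-plane $t\ge0$. D'Alembert's formula then implies that $\psi_s$ is bounded there and that
\[
\lim_{a\to0}\psi_s=\frac12\int\psi_t(0,y)\,dy+\frac12\int_0^\infty\!\!\int S\,dy\,dt,
\]
uniformly on bounded intervals of $\phi$. Thus, for every $m>0$, the Hawking--Page equation has an infinite discrete family of exact solutions that are exponentially damped at large radii and regular at zero radius, in the sense of being bounded and having a finite limit. They span all solutions, in the class of Section 2, that are damped as $e^{-a^{2}/2+O(a)}$.

\begin{center}
REFERENCES
\end{center}

1. Kuzmichev, V.V., Phys. At. Nucl., 1999, vol. 62, p. 1524; gr-qc/0002030.

2. Kuzmichev, V.E. and Kuzmichev, V.V., Eur. Phys. J. C, 2002, vol. 23, p. 337; astro-ph/0111438.

3. Kuzmichev, V.E. and Kuzmichev, V.V., The Big Bang Quantum Cosmology: The Matter-Energy Production Epoch, arXiv:0712.0464; Quantum Corrections to the Dynamics of the Expanding Universe, arXiv:1307.2383.

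4. Kiefer, C., Phys. Rev. D, 1988, vol. 38, p. 1761.

5. Mostafazadeh, A., J. Math. Phys., 1998, vol. 39, p. 4499; gr-qc/9610012.

6. Hawking, S.W. and Page, D.N., Phys. Rev. D, 1990, vol. 42, p. 2655.

7. Kim, S.P. and Page, D.N., Phys. Rev. D, 1992, vol. 45, p. R3296; Kim, S.P., Phys. Rev. D, 1992, vol. 46, p. 3403.

8. Hawking, S.W. and Page, D.N., Nucl. Phys. B, 1986, vol. 264, p. 185.

9. Kehagias, A., Partouche, H., and Toumbas, N., Probability Distribution for the Quantum Universe, arXiv:2110.03050.

10. Levinson, N., Duke Math. J., 1948, vol. 15, p. 111; Hartman, P. and Wintner, A., Am. J. Math., 1955, vol. 77, p. 45.

11. Hirschfelder, J.O., J. Chem. Phys., 1960, vol. 33, p. 1462.

12. Kato, T., J. Phys. Soc. Jpn., 1950, vol. 5, p. 435.

\end{document}
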